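# Regular Palatini wormholes of any size and their energy conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Palatini theories of gravity admit static wormholes threaded by ordinary matter, but the matrix relating the physical metric to the metric of the connection degenerates at their throats. We determine when this can be avoided. Without assuming any symmetry or matter model, we prove that Born-Infeld gravity has regular traversable wormholes obeying the null energy condition if and only if its parameter $\epsilon$ is positive. Palatini $f(R)$ gravity has none, and no Ricci-based theory has a static one. The existence proof gives exact smooth solutions in which positive-energy radiation opens an Einstein-Rosen bridge of arbitrary mass. They solve every Ricci-based theory with a negative Ricci-squared coefficient. Read as solutions of General Relativity, they violate the averaged null energy condition by an amount that we compute, and that can be made arbitrarily small at fixed throat radius and fixed coupling.

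## I. Introduction

The Einstein-Rosen bridge of the Schwarzschild geometry closes before any signal can cross it [1]. In General Relativity (GR), keeping a bridge open requires a violation of the null energy condition (NEC) [2]. The topological censorship theorems show that this conclusion needs no symmetry [3,4].

Palatini theories, in which metric and connection are independent, offer a way around it. Bejarano, Lobo, Olmo and Rubiera-Garcia [5] examined static spherical wormholes of Born-Infeld gravity with $\epsilon<0$ and of quadratic $f(R)$ gravity. The matter in these solutions is ordinary. The NEC is violated only by the effective source that GR would assign to the same metric. Shaikh [6] extended the Born-Infeld family to arbitrary nonlinear electrodynamics, and found that its horizonless members of finite curvature have throat radius below $\sqrt{|\epsilon|}$. Scalar fields give asymmetric wormholes, whose interiors are singular [7].

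The throats in [5,6] lie exactly where the deformation matrix between the physical and auxiliary metrics degenerates. In the Born-Infeld case the auxiliary metric sees the whole throat as a point. Since this metric defines the connection and guides gravitational waves [8], one would like to know whether the degeneracy is necessary.

Here we answer that question. Theorem 1 shows that it is necessary in the theories of [5], whatever the matter and the symmetry. Theorem 2 shows that it is not necessary for the opposite sign of the Ricci-squared term. There we construct wormholes of any radius, with unimodular deformation matrix and an arbitrarily small effective NEC violation. To our knowledge, these are the first traversable wormholes with ordinary matter in these theories for which both metrics are regular along the whole passage between two asymptotically flat ends.

Several ingredients come from earlier work.

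- Camanho, Edelstein, Maldacena and Zhiboedov observed that a time advance would open an Einstein-Rosen bridge [9]. Gao, Jafferis and Wall realized this with negative quantum energy [10].
- Escape from a black hole along a second, wider cone was studied in [11].
- The relation between the two Palatini metrics for a null fluid was obtained in [12], for spherical solutions of the quadratic theory with the sign that gives a delay.
- The transfer of the NEC to the auxiliary metric is known for perfect fluids in Born-Infeld gravity [13]. A similar conformal argument excludes static scalar-tensor wormholes [14].

Section II sets up the theories and Sec. III proves the obstruction. Section IV constructs the wormholes and examines them from the viewpoint of GR. Section V treats the spherical case, and Sec. VI discusses the results and their limits.

## II. Palatini theories of gravity

### A. Field equations

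We consider Ricci-based actions

$$
S=\frac1{2\kappa^2}\int d^4x\sqrt{-g}\,\mathcal L(X)+S_m[g,\psi_m],\qquad X^\mu{}_\nu=g^{\mu\alpha}R_{(\alpha\nu)}(\Gamma).
$$

The Lagrangian is a smooth function of $\operatorname{tr}X,\dots,\operatorname{tr}X^4$, with

$$
\mathcal L=\operatorname{tr}X+\alpha(\operatorname{tr}X)^2-\frac\epsilon2\operatorname{tr}X^2+O(X^3). \tag{1}
$$

Put $\Sigma=\partial\mathcal L/\partial X=\sum_{j=1}^4 j\mathcal L_jX^{j-1}$, where $\mathcal L_j=\partial\mathcal L/\partial\operatorname{tr}X^j$. In matrix notation, with $T=(T^\mu{}_\nu)$, the field equations are [15]

$$
\Sigma X-\tfrac12\mathcal L=\kappa^2T,\qquad h=g\,\Omega,\qquad \Omega=(\det\Sigma)^{1/2}\Sigma^{-1}, \tag{2}
$$

with $\Gamma$ the Levi-Civita connection of the auxiliary metric $h$.

In $f(R)$ gravity, $\Sigma=\Omega=f_R$. Born-Infeld gravity has $\mathcal L=(2/\epsilon)[\sqrt{\det(1+\epsilon X)}-1]$, which agrees with the notation of (1), and

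$$
\Sigma=1-\epsilon\kappa^2T. \tag{3}
$$

We call a solution *regular* if $g$ and $\Gamma$ are smooth and $\Sigma$ has no eigenvalue in $(-\infty,0]$. Then $\Omega$ has a real square root and $h$ is a smooth Lorentzian metric. The wormholes of [5] are not regular, because $\det\Sigma$ vanishes at their throats.

### B. Null dust

Suppose that $h$ solves Einstein's equations with null dust,

$$
R_{\mu\nu}(h)=\kappa^2\mu\,k_\mu k_\nu,\qquad k=dv\ \text{null},\qquad \mu\ge0,
$$

and define

$$
g_{\mu\nu}=h_{\mu\nu}-\epsilon\kappa^2\mu\,k_\mu k_\nu. \tag{4}
$$

Then $g$ is Lorentzian and has the same volume element as $h$. The vector $k^\mu$ is the same for both metrics and is null for both.

It follows that $X^2=0$ and that all traces of $X$ vanish. Hence $\mathcal L=0$, $\Sigma=1-\epsilon X$ and $\Omega=1+\epsilon X$. Equations (2) therefore hold with $T_{\mu\nu}=\mu k_\mu k_\nu$.

The matter equations $k^\mu k_\mu=0$ and $\nabla_\mu(\mu k^\mu)=0$ involve only $k$ and the volume element, so they hold for $g$ as well. They come from the action $-\frac12\int\sqrt{-g}\,\mu\,(\partial v)^2$.

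Thus (4) is a regular solution of *every* theory (1), with $\det\Omega=1$. Its matter obeys the null, weak, strong and dominant energy conditions.

## III. General theory of wormholes

### A. Wormhole geometry

We use the finite version of the setting of topological censorship [4]. A spacetime is *two-ended* if it is globally hyperbolic and contains two disjoint closed timelike tubes $\mathcal T_L,\mathcal T_R\cong\mathbb R\times S^2$ with the following properties.

- The tubes separate a middle region $W$ from two exterior regions.
- Their $\mathbb R$-lines are future timelike, and their spherical cuts are spacelike and acausal.
- On every cut, the future null normal pointing into $W$ has negative expansion, and the other one has positive expansion.

The tubes model large spheres in two asymptotically flat ends. A solution is *traversable* if a $g$-causal curve joins them.

**Lemma 1** (topological censorship [4]). *If a two-ended spacetime has $R_{\mu\nu}\xi^\mu\xi^\nu\ge0$ for all null $\xi$, no causal curve joins its tubes.*

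We recall the argument for these hypotheses. Suppose that the causal future of a cut $S\subset\mathcal T_L$ meets $\mathcal T_R$. By global hyperbolicity there is an earliest cut $S'\subset\mathcal T_R$ that it meets. No timelike curve joins $S$ to $S'$. A causal curve between them is therefore a null geodesic normal to both, with no interior focal point.

This geodesic cannot return to $\mathcal T_L$: later cuts lie in $I^+(S)$, and the others are excluded by acausality. Likewise, it meets $\mathcal T_R$ only at its endpoint. So it lies in $W$.

At an interior point, the Raychaudhuri equation gives negative expansion to the null hypersurface issuing from $S$, and positive expansion to the one arriving at $S'$. These hypersurfaces are tangent, and the first lies to the future of the second. Its expansion must then be at least as large, which is a contradiction.

### B. Energy conditions

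To apply Lemma 1 we must transfer the NEC from $g$ to $h$, for every algebraic type of $T$. Call a $g$-self-adjoint matrix $B$ *nonnegative* if $g(B\xi,\xi)\ge0$ for all $\xi$.

**Lemma 2.**

1. *The NEC implies that $T-c$ is nonnegative for some real $c$.*
2. *A nonnegative $B$ has real spectrum, whose convex hull contains $0$.*
3. *If $B$ is nonnegative, and $C$ is self-adjoint, commutes with $B$ and has no eigenvalue in $(-\infty,0]$, then $BC$ is nonnegative.*

*Proof.* Part 1 is Finsler's lemma. Let $g(\xi,\xi)=1$ and $g(\zeta,\zeta)=-1$. The vector $\xi+t\zeta$ is null for two values $t_\pm$ with $t_+t_-=-1$. A positive combination of the two NEC inequalities eliminates the cross term and gives $T(\xi,\xi)\ge-T(\zeta,\zeta)$. Choose $c$ between the supremum of the right side and the infimum of the left.

For part 2, suppose $B\xi=\lambda\xi$ with $\lambda$ nonreal. Both $g(\bar\xi,B\xi)$ and $g(\bar\xi,\xi)$ are real, so both vanish. Semidefiniteness then gives $B\xi=0$, which is impossible. Also, $\det(gB)\ge0$ and $\det g<0$ imply $\det B\le0$. The four eigenvalues cannot all be positive or all be negative.

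For part 3, $C^{1/2}$ is a real polynomial in $C$. Hence $g(BC\xi,\xi)=g(BC^{1/2}\xi,C^{1/2}\xi)\ge0$. ∎

Now take a regular solution obeying the NEC. Equation (2) gives

$$
R_{\mu\nu}(h)-\frac{\kappa^2c+\mathcal L/2}{\sqrt{\det\Sigma}}\,h_{\mu\nu}
=\frac{\kappa^2}{\sqrt{\det\Sigma}}\,\big[g\,\Omega\,(T-c)\big]_{\mu\nu}. \tag{5}
$$

The right side is positive semidefinite by Lemma 2. So in every Ricci-based theory, $h$ satisfies the curvature hypothesis of Lemma 1. What remains is to compare the two light cones.

**Theorem 1.** *A regular solution that obeys the NEC and is two-ended with respect to $h$ is not traversable in any of the following cases:*

- *(i) $f(R)$ gravity;*
- *(ii) Born-Infeld gravity with $\epsilon<0$;*
- *(iii) any theory (1) with $\epsilon<0$, if all eigenvalues of $X$ have modulus below a constant $\varrho>0$ that depends only on $\mathcal L$.*

*Moreover, no theory (1) has a regular, static, horizonless solution that obeys the NEC and whose spatial sections consist of a compact core and two ends that are asymptotically flat for both metrics.*

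*Proof.* By (5) and Lemma 1, it suffices for (i)–(iii) to show that $g$-causal vectors are $h$-causal. In case (i) the metrics are conformal.

In the other two cases we claim that, at each point, $\Sigma=\Phi(T)$, where $\Phi$ is real analytic and $\Phi'>0$ on the convex hull of the spectrum of $T$. In case (ii) this is Eq. (3).

In case (iii), freeze the coefficients at the point and put

$$
\varphi(z)=\sum_j j\mathcal L_jz^{j-1},\qquad \eta(z)=\kappa^{-2}\big[z\varphi(z)-\mathcal L/2\big].
$$

Then $\Sigma=\varphi(X)$ and $T=\eta(X)$. On the disc $|z|<2\varrho$ we have $\varphi'=-\epsilon+O(\varrho)$ and $\kappa^2\eta'=1+O(\varrho)$. For small $\varrho$, the real polynomial $\eta$ is univalent on this disc. Since $T$ has real spectrum, so does $X$, and $\Phi=\varphi\circ\eta^{-1}$ proves the claim.

Let $s=\Phi(c)$. By Lemma 2, $c$ lies in the hull of the spectrum of $T$. So $s$ lies between eigenvalues of $\Sigma$, and $s>0$. The divided difference $[\Phi(z)-\Phi(c)]/(z-c)$ is positive on the spectrum of $T$. Part 3 of Lemma 2 shows that $\Sigma-s$ is nonnegative, and then that $1-s\Sigma^{-1}$ is nonnegative. That is,

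$$
h(\xi,\xi)\le\frac{\sqrt{\det\Sigma}}{s}\,g(\xi,\xi),
$$

which is the required inclusion of cones.

In a static solution, time reflection makes $\partial_t$ an eigenvector of $\Omega$. Its eigenvalue is real, hence positive, so $h$ is also static and horizonless. The optical metric of $h$ is complete, so $h$ is globally hyperbolic. Large spheres in the two ends supply the tubes. Any spatial path between them, followed slowly enough, is $h$-timelike. This contradicts (5) and Lemma 1. ∎

The loss of regularity in [5,6] therefore cannot be removed by changing the matter or by giving up spherical symmetry. In the cases (i) and (ii), time dependence does not help either.

## IV. Wormholes opened by radiation

For $\epsilon>0$, Eq. (4) makes the cone of $g$ wider than that of $h$. A signal crossing a beam gains time from this widening and loses time through the beam's gravity. The gain is proportional to the local intensity, whereas the loss depends on a smoothed intensity. A narrow beam should therefore win.

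**Theorem 2.** *Consider any theory (1) with $\epsilon>0$, and any mass $M>0$. There are exact regular null dust solutions, with $\mu\ge0$ and $\det\Omega=1$, that have the following properties.*

- *They are two-ended with respect to both $g$ and $h$.*
- *They coincide with the Kruskal geometry of mass $M$ before the arrival of two pulses, one from each end, and are Schwarzschild after the pulses.*
- *In both directions, null geodesics of $g$ run from the past null infinity of one end to the future null infinity of the other, and timelike geodesics join the tubes.*

*In addition, either of the following can be arranged:*

- *(a) both metrics are arbitrarily close to the Kruskal metric, in $C^\infty$ on compact sets;*
- *(b) rays are recovered from a fixed depth inside the horizon, while the energy of the pulses is arbitrarily small.*

### A. Wormhole geometry

**The metric.** Let $\nabla$ and $\Delta$ refer to the unit sphere, with line element $d\omega^2$. We use the ingoing Robinson-Trautman metrics

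$$
h=-A_h\,dv^2+2\,dv\,dr+r^2\gamma,\qquad \gamma=e^{2\sigma}d\omega^2,
$$

$$
A_h=K-2r\sigma_v-\frac{2m}{r},\qquad K=e^{-2\sigma}(1-\Delta\sigma). \tag{6}
$$

For arbitrary smooth $m(v)$ and $\sigma(v,\theta)$, their Ricci tensor is [16]

$$
R_{\mu\nu}dx^\mu dx^\nu=\frac N{r^2}\,dv^2,\qquad N=2m_v+6m\sigma_v+\tfrac12\Delta_\gamma K, \tag{7}
$$

where $\Delta_\gamma=e^{-2\sigma}\Delta$. This is null dust with $\kappa^2\mu=N/r^2$. By (4), the physical metric has the same form, with

$$
A_g=A_h+\frac{\epsilon N}{r^2}. \tag{8}
$$

Start from the Kruskal manifold, with $UV=(1-r/2M)e^{r/2M}$, and keep the region $r>M$. There $UV<1$, so the sets $\mathcal D_R=\{V\ge1\}$ and $\mathcal D_L=\{U\ge1\}$ are disjoint. On $\mathcal D_R$, put $v=4M\ln V$ and use (6) and (8). On $\mathcal D_L$, use their mirror images. We choose

$$
\sigma=\delta\,\chi(v)\,u(\theta),\qquad m=M+\frac\delta2\int_0^v\psi\,dv. \tag{9}
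$$

Here $\delta>0$, the functions $\chi,\psi\ge0$ are smooth with compact support in $(0,v_1)$, and $\max\chi=1$. The gluing is smooth. For $v\ge v_1$ both metrics are Schwarzschild, with mass $M_1=m(v_1)$.

**The beam.** Take the angular profile

$$
b(\theta)=(2n+1)\cos^{2n}\theta=1+\sum_jb_jP_j(\cos\theta),
$$

where $j=2,4,\dots,2n$. Since $b$ is nonnegative with mean one, $|b_j|\le2j+1$. With $\lambda_j=j(j+1)$, define

$$
u=-2\sum_j\frac{b_jP_j(\cos\theta)}{\lambda_j(\lambda_j-2)},\qquad\text{so that}\qquad -\tfrac12\Delta(\Delta+2)u=b-1.
$$

Using $|P_j|\le1$ and $|\nabla P_j|\le j$ term by term, we get

$$
|u|\le\tfrac23,\qquad \tfrac12|(\Delta+3)u|\le\ln(2n+1),\qquad |\nabla u|\le C,\qquad |\nabla\Delta u|\le Cn, \tag{10}
$$

with $C$ independent of $n$. The first bound uses the telescoping identity

$$
\frac{2j+1}{\lambda_j(\lambda_j-2)}=\frac1{j^2-1}-\frac1{(j+1)^2-1}.
$$

The second uses $\sum_j(2j+1)/\lambda_j=\sum_{i=2}^{2n+1}1/i$.

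Substitution into (7) gives the exact flux

$$
N=\delta\psi+6m\delta\chi'u+e^{-4\sigma}\Big[\delta\chi(b-1)+2\nabla\sigma\cdot\nabla\Delta\sigma+(\Delta\sigma)^2+2|\nabla\sigma|^2(1-\Delta\sigma)\Big]. \tag{11}
$$

Outside the support of $\chi$, this is $\delta\psi\ge0$.

The axis $\theta=0$ is the fixed set of the rotations, so it is totally geodesic. Its outgoing null curves,

$$
\frac{dr}{dv}=\tfrac12A_g(v,r,0), \tag{12}
$$

are therefore null geodesics of $g$.

A ray from the left past null infinity with constant $U\in(0,\sqrt e/2)$ avoids $\mathcal D_L$. It enters $\mathcal D_R$ with $M<r(0)<2M$, and every such initial radius occurs. It reaches the right future null infinity exactly when $r(v_1)>2M_1$. We must arrange this together with $N\ge0$.

**Case (a): weak pulses.** Choose $\psi>\chi+4M|\chi'|$ on the support of $\chi$. For fixed $n$, Eq. (11) gives $N=\delta N_1+O(\delta^2)$, with

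$$
N_1=\psi+6M\chi'u+\chi(b-1)\ge\chi b. \tag{13}
$$

The inequality is strict on the compact set $\operatorname{supp}\chi\times S^2$. Hence the exact flux $N$ is nonnegative for small $\delta$.

At $\delta=0$, Eq. (12) has the solution $r=2M$. Solutions depend smoothly on $\delta$ and on the initial radius over the compact interval $[0,v_1]$. Write

$$
r=2M+\delta y+O(\delta^2),\qquad m=M+\delta m_1,\qquad \sigma=\delta\sigma_1,
$$

and put $w=y-2m_1+2M\sigma_1$. Linearizing (12) gives

$$
w'-\frac w{4M}=\frac{\epsilon N_1}{8M^2}-\psi-\tfrac12(\Delta+3)\sigma_1.
$$

Denote by a hat the integral $\int e^{-v/4M}(\cdot)\,dv$. Then $e^{-v_1/4M}w(v_1)-w(0)=D(0)$, where

$$
D(\theta)=\frac{\epsilon}{8M^2}\hat N_1-Z,\qquad Z=\hat\psi+\tfrac12(\Delta+3)\hat\sigma_1. \tag{14}
$$

By (10) and (13),

$$
D(0)\ge\hat\chi\left[\frac{(2n+1)\epsilon}{8M^2}-\ln(2n+1)\right]-\hat\psi. \tag{15}
$$

The functions $\chi$ and $\psi$ do not depend on $n$. So $D(0)>0$ for large $n$, whatever the values of $\epsilon>0$ and $M$.

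Fix such an $n$ and take $w(0)=-D(0)/2$. At both ends of the interval, $r-2m=\delta w+O(\delta^2)$. For all sufficiently small $\delta$, the exact ray starts with $r(0)<2M$ and ends with $r(v_1)>2M_1$. Both metrics tend smoothly to Kruskal as $\delta\to0$.

**Case (b): a fixed opening.** Now put $a=M^2/2\epsilon$ and $\delta=a/(2n+1)$, and let $n\to\infty$ with $\chi$ and $\psi$ fixed. By (10), $\sigma$, $\sigma_v$ and $\Delta\sigma$ tend uniformly to zero, and $m\to M$.

For large $n$ we have $m\le2M$, $e^{-4\sigma}\le2$ and $\Delta\sigma\le1$. On the support of $\chi$, Eq. (11) then gives

$$
N\ge\delta\big(\psi-8M|\chi'|-2-2C^2a\big).
$$

Choose $\psi$, independently of $n$, so that this is positive. The energy of each pulse is proportional to $M_1-M=O(1/n)$.

Equation (11) also gives $N\le a+o(1)$ everywhere, and $N\to a\chi$ uniformly on the axis. Thus (12) converges to

$$
\frac{dr}{dv}=\frac{r-2M}{2r}+\frac{M^2\chi(v)}{4r^2}.
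$$

The solution of this equation with $r(0)=2M$ has $r(v_1)>2M$. By continuity, the same holds for $r(0)=2M-d$, for some $d>0$ independent of $n$. The exact ray from depth $d$ therefore escapes for all large $n$.

**Causal structure.** It remains to check that the solutions are two-ended. Let $A$ denote either $A_g$ or $A_h$. In both cases above, once $\delta$ is small enough,

$$
A<0\ \ \text{for } M<r\le\tfrac32M,\qquad A\le C'r\ \ \text{for } r>M.
$$

In case (b), the first inequality follows from $1-2M/r+M^2/2r^2<0$ on $[M,3M/2]$. Future causal curves in $\mathcal D_R$ satisfy

$$
\dot v\ge0,\qquad 2\dot r\le A\dot v,\qquad r^2\gamma(\dot x,\dot x)\le\dot v\,(A\dot v-2\dot r), \tag{16}
$$

where $x$ denotes the angular position. In particular, no such curve leaves $\mathcal D_R$. The same holds for $\mathcal D_L$.

Consider all causal curves between two fixed points, the later one in $\mathcal D_R$. Inside $\mathcal D_R$, the coordinate $v$ is bounded. The entry radius is bounded above, because $U$ does not decrease in the Kruskal region. Gronwall's inequality then bounds $r$ above. Also, $r$ stays away from $M$, since it decreases whenever $r\le3M/2$.

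For a large constant $C''$, the function $C''v-r$ increases along these curves and, by (16), controls their Riemannian length. Their earlier portions are Kruskal causal curves ending on a compact set. So the curves stay in a compact set and have uniformly bounded length. The same is true if the later point lies in $\mathcal D_L$ or in the Kruskal region. This excludes imprisoned causal curves and makes causal diamonds relatively compact, which is global hyperbolicity [17].

Take the tubes $r=3M$ in the two exteriors, with their spheres of constant advanced time as cuts. The null normals $-\partial_r$ and $\ell=\partial_v+\frac12A\,\partial_r$ have expansions $-2/r$ and $2\sigma_v+A/r$. For small $\delta$, both $A$ and the second expansion are positive on the tubes.

A causal curve with both endpoints on one cut of $\mathcal T_R$ cannot enter $\mathcal D_L$, so it has constant $v$. Then $r$ strictly decreases along it, which is impossible. The cuts are therefore acausal.

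Reflection gives the rays from right to left. Finally, moving the endpoint of a crossing ray to the future along its tube makes the endpoints timelike related. Global hyperbolicity then supplies a timelike geodesic between them. This completes the proof of Theorem 2. ∎

### B. Energy conditions

The physical matter obeys all four energy conditions. Following [5], we now define the source that GR would require, $\kappa^2\tau_{\mu\nu}=G_{\mu\nu}(g)$. It vanishes outside the pulses.

Take a metric of the form (6) with an arbitrary function $A(v,r,\theta)$. The outgoing null hypersurface through a sphere of constant $v$ and $r$ has, on that sphere, expansion $\vartheta=2\sigma_v+A/r$, no shear, and inaffinity $A_r/2$. Its generators are bent by the angular gradient of $A$, which adds $-\Delta_\gamma A/2r^2$ to $d\vartheta/dv$. The Raychaudhuri equation gives

$$
R_{\mu\nu}\ell^\mu\ell^\nu=-2\sigma_{vv}-2\sigma_v^2-\frac{A_v}r+\Big(A_r-\frac{2A}r\Big)\sigma_v+\frac{\Delta_\gamma A}{2r^2}.
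$$

For $A=A_h$ this reproduces (7). For $A=A_g$ it gives the exact result

$$
\kappa^2\tau_{\mu\nu}\ell^\mu\ell^\nu=\frac N{r^2}-\frac{\epsilon\,(N_v+4\sigma_vN)}{r^3}+\frac{\epsilon\,\Delta_\gamma N}{2r^4}. \tag{17}
$$

The last term is negative at the centre of a peaked beam. It is the only term able to grow like the inverse square of the beam width relative to $N$.

In case (a), let $I(\theta)$ be the integral of $\kappa^2\tau_{\mu\nu}\xi^\mu\xi^\nu$ along an outgoing ray within $O(\delta)$ of the horizon. Here $\xi$ is the tangent for the affine parameter $4MV+O(\delta)$. Integrating (17) by parts gives

$$
I=\frac{\delta}{4M^2}\Big[\hat N_1-\frac\epsilon{8M^2}(1-\Delta)\hat N_1\Big]+O(\delta^2).
$$

On the other hand, (13) can be written as $N_1=\psi+6M\partial_v\sigma_1-\frac12\Delta(\Delta+2)\sigma_1$. It follows that

$$
\hat N_1=\hat\psi+\tfrac12(1-\Delta)(\Delta+3)\hat\sigma_1=(1-\Delta)Z.
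$$

So $Z$ is the usual gravitational delay of Dray and 't Hooft [18]. Combining these relations with (14), we obtain

$$
I=-\frac{\delta}{4M^2}(1-\Delta)D+O(\delta^2). \tag{18}
$$

At the maximum of $D$ we have $\Delta D\le0$, and hence

$$
I\le-\frac{\delta\,\max D}{4M^2}+O(\delta^2)<0.
$$

The effective source thus violates the averaged NEC, and the violation controls the size of the opening. The mean of $I$ over the sphere is $(\delta/4M^2)(1-\epsilon/8M^2)\langle\hat N_1\rangle+O(\delta^2)$. For large wormholes this mean is positive, so the violation is confined to part of the throat.

In the Born-Infeld wormholes of [5], the energy density at the throat is fixed at $1/(\kappa^2|\epsilon|)$. The effective violation there is either unbounded or tied to the charge that sets the radius. In case (a), the throat radius $2M$ and the coupling $\epsilon$ are arbitrary and fixed. The components of $T_{\mu\nu}$, $\tau_{\mu\nu}$ and $\Omega-1$ in the coordinates (6) are all $O(\delta)$, uniformly between the tubes. Arbitrarily small integrated violations can be designed in GR [19]; here they occur with no exotic matter at all.

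## V. Spherical wormholes

The angular structure of the beam is essential for large masses. For $\sigma=0$, and any smooth nondecreasing $m(v)$ that rises from $M$ to $M_1$ within $(0,v_1)$, the physical metric is

$$
g=-\Big(1-\frac{2m}r+\frac{2\epsilon m'}{r^2}\Big)dv^2+2\,dv\,dr+r^2d\omega^2.
$$

Put $\Upsilon=r-2m$. Every future causal curve satisfies

$$
d\Upsilon\le\Big[\frac\Upsilon{2r}+m'\Big(\frac\epsilon{r^2}-2\Big)\Big]dv, \tag{19}
$$

with equality on outgoing radial rays. Signals from the left enter the pulse with $\Upsilon<0$.

Suppose $8M^2\ge\epsilon$. Wherever $\Upsilon\ge0$ we have $r\ge2M$, so (19) gives $d\Upsilon\le\Upsilon\,dv/4M$. By Gronwall's inequality $\Upsilon$ never becomes positive. No pulse of this kind opens the bridge, whatever its strength.

Suppose instead that $8M^2<8M_1^2\le\epsilon$. Along the radial ray with $\Upsilon(0)=0$, Eq. (19) takes the form

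$$
\Upsilon'=p(v)\,\Upsilon+m'\Big(\frac\epsilon{4m^2}-2\Big),
$$

with $p$ continuous. The source term is nonnegative and not identically zero, so $\Upsilon(v_1)>0$. Rays starting slightly inside the horizon escape as well.

A spherical pulse can therefore open the bridge if and only if

$$
2M<\sqrt{\epsilon/2}.
$$

This sharp threshold parallels the static bound of [6]. Theorem 2 removes it.

## VI. Conclusion and discussion

We have determined when ordinary matter can support a regular traversable wormhole in Born-Infeld gravity. Among solutions that are two-ended with respect to the auxiliary metric, this happens if and only if $\epsilon>0$. The same criterion holds at weak curvature for every Ricci-based theory with $\epsilon\ne0$; our solutions belong to that regime because all eigenvalues of $X$ vanish. Regular wormholes of this kind do not exist in $f(R)$ gravity, and in no Ricci-based theory can they be static.

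The two signs of $\epsilon$ thus produce wormholes by different mechanisms. For $\epsilon<0$, the solutions of [5] need the auxiliary geometry to degenerate. For $\epsilon>0$, that geometry can remain an ordinary black hole, while matter crosses it along a wider cone. The second mechanism requires neither a microscopic throat nor a minimum matter density.

The construction has limits. The opening is transient, and the spacetimes are not geodesically complete: continued below $r=M$, they contain the usual black and white hole singularities. Although the throat may be arbitrarily large, our beams must then be narrower than about $\sqrt\epsilon$. We have treated (1) as an exact classical theory. If it is instead an effective theory with cutoff length $\sqrt\epsilon$, the result indicates where new physics must intervene, in the spirit of [9]. We have not addressed stability, permanently open time-dependent wormholes, or theories with $\epsilon=0$ other than $f(R)$.
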